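\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Fb}{\mathbb{F}_2}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\can}{\mathrm{Can}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{Strict $\infty$-categories are not monadic over weak ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

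\begin{abstract}
We study the structure that a strict $\infty$-category carries beyond its underlying weak $(\infty,\infty)$-category. We first identify it: it is an extension of the underlying $\Theta$-space to all finite polygraphs, compatible with cell attachments. Our main theorem is that this structure is not algebraic. For $3\le n\le\infty$, the forgetful functor from strict to weak $(\infty,n)$-categories is not monadic, and the comparison functor to algebras is not even fully faithful. For $n=\infty$ the failure persists if one also remembers the operations indexed by polygraphs of any bounded dimension. The obstruction is a linking number between generators of dimension $5$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the forgetful functor $N:\Scal_n\to\Wcal_n$ from the homotopy theory of strict $(\infty,n)$-categories to that of weak ones, for $n\in\mathbb N\cup\{\infty\}$. Henry and Loubaton \cite{HL} present $\Scal_n$ by a model structure on marked strict $\infty$-categories, and $N$ by a marked Street nerve. Adapting an example of Ara \cite{Ara}, they show that $N$ is not fully faithful. Strictness is therefore a structure on a weak category, and they leave open what this structure is \cite[\S4.4]{HL}. We give a description of it, and then prove that the description one would most naturally expect is false.

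\subsection{What the Structure Is}

A weak $(\infty,\infty)$-category is a complete Segal presheaf of spaces on Joyal's category $\Theta$. The latter is a full subcategory of the category $\Pol$ of finite polygraphs and all functors between them. Call a presheaf of spaces on $\Pol$ a \emph{univalent model} if it sends $\emptyset$ to a point, sends pushouts along the maps $\partial\Db_r\to\Db_r$ to pullbacks, and restricts to a complete Segal presheaf on $\Theta$.

\begin{theorem}\label{thm:models}
The restricted Yoneda functor is an equivalence from $\Scal_\infty$ to the $(\infty,1)$-category $\Mod$ of univalent models. It identifies $N$ with restriction to $\Theta$.
\end{theorem}

This is a presentation in the spirit of Dugger \cite{Dug}, and it follows quickly from \cite{HL}. It raises the question of whether all these polygraphs are needed.

\subsection{The Structure Is Not Algebraic}

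The axioms of a strict $\infty$-category are equations between composites that already make sense in a weak one. So one expects a strict category to be a weak category equipped with operations whose inputs are weak diagrams. Precisely, let $L$ be the strictification functor, left adjoint to $N$. One expects $\Scal_n$ to be the category of algebras for the monad $NL$. The analogous statement holds for chain complexes over spectra, and for simplicial commutative rings over connective $E_\infty$-rings \cite[\S25.1.2]{SAG}. Our main result is that it fails here.

\begin{theorem}\label{thm:main}
There is an explicit functor $X\to A$ of strict $(\infty,3)$-categories such that:
\begin{enumerate}
\item $NX\to NA$ has a section;
\item $A$ is not the homotopy colimit, in strict $\infty$-categories, of the \v Cech nerve of $X\to A$.
\end{enumerate}
Consequently, for $3\le n\le\infty$, the functor $N:\Scal_n\to\Wcal_n$ is not monadic, and the comparison functor from $\Scal_n$ to $NL$-algebras is not fully faithful. The same holds for the canonical model structure on strict $\infty$-categories.
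\end{theorem}

Thus the strict structure is not determined by the monad, even with all its higher coherences. Remembering a bounded amount of the strict structure does not help.

\begin{cor}\label{cor:bounded}
Let $\Pol_d\subset\Pol$ be the full subcategory on $\Theta$ and the polygraphs of dimension at most $d$. For no $d$ is the restricted Yoneda functor from $\Scal_\infty$ to presheaves on $\Pol_d$ monadic.
\end{cor}

The closest earlier work concerns the left adjoint. Strong proves that $L$ is comonadic for $\infty$-groupoids \cite{Str1}, and that an enriched strictification of $(\infty,1)$-categories is conservative \cite{Str2}. The pasting theorems of Campion \cite{Cam} and Chanavat \cite{Cha} give classes of polygraphs that are also free as weak categories. Our argument lives outside these classes, among polygraphs with endomorphisms of identities. To our knowledge, the monadicity of $N$ has not been decided before. We do not decide it for $n\le2$: our example needs non-invertible arrows in dimensions $2$ and $3$.

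\subsection{Overview of the Paper}

Section~\ref{sec:recall} fixes conventions and proves Theorem~\ref{thm:models}. In Section~\ref{sec:example} we construct $X\to A$ and its weak section. The construction starts from a small Petri net, viewed as a commutative monoidal category as in \cite{MM}.

In a polygraph, one generator can travel around another by a sequence of interchanges, as in the Eckmann--Hilton argument. Such a loop has a linking number. In Section~\ref{sec:link} we show that a suitable linking number is even in every polygraph over $A$ that lifts to $X$, but is odd in a certain finite polygraph $R$ over $A$. This yields a cohomology class on the category of liftable polygraphs. In Section~\ref{sec:descent} we show that this class does not come from $A$, although it would if $A$ were the colimit of the \v Cech nerve.

\section{Strict and Weak $\infty$-Categories}\label{sec:recall}

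\subsection{Conventions}

We write $x\#_jy$ for composition in diagrammatic order, and $sx$, $tx$ for the source and target in codimension one. Inside a composite, an arrow also stands for its identities. A \emph{polygraph} is a freely generated strict $\infty$-category, and maps between polygraphs are arbitrary functors. The polygraphs are the cofibrant objects of the canonical model structure \cite{LMW,Met}, whose associated $(\infty,1)$-category we denote by $\Scal_\can$.

The $(\infty,1)$-category $\Scal_n$ is the one presented by the saturated inductive structure on $n$-marked $\infty$-categories. We use the following consequences of \cite[\S\S4.1--4.2]{HL}. For finite $n\le n'\le\infty$, the functors $\Scal_n\to\Scal_{n'}$ and $\Scal_n\to\Scal_\can$ are fully faithful and preserve limits and colimits. The image of the second consists of the objects whose arrows of dimension $>n$ are coinductively invertible. We regard such an object as lying in $\Scal_n$ by marking its coinductively invertible arrows. We write $P^\flat$ for the marking by identities only.

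Complicial sets present $\Wcal_n$ \cite{Lou,ORW}. An object $\theta\in\Theta$ corresponds to its Street nerve, whose strictification is $\theta^\flat$ \cite{Ver}. Hence
\[ NX(\theta)=\Map_{\Scal_\infty}(\theta^\flat,X), \]
and the reader may take this formula as the definition of $N$.

\begin{lemma}\label{lem:nerve}
If $X$ is a strict $n$-category with $n$ finite, then $NX$ is the completion of the discrete Segal presheaf $\Hom(-,X)$. In particular, on such objects $N$ commutes with suspension. For a commutative monoid $M$ in strict $n$-categories, there is a natural equivalence $N(B^2M)\simeq B^2(NM)$.
\end{lemma}

Here $B^2M$ is the strict category with one object, one $1$-arrow and $M$ above them, and $B^2(NM)$ is the double delooping of an $E_2$-algebra \cite[\S6.3]{GH}.

\begin{proof}
The map $\Hom(-,X)\to NX$ is surjective on objects. Suspension is left Quillen as a functor to bipointed objects, so on hom objects this map is the same map for the strict $(n-1)$-categories $X(x,y)$. By induction on $n$ it is an iterated Dwyer--Kan equivalence, hence a completion. Discrete nerves commute with $\Sigma$ and $B^2$, and completion preserves products and is computed on hom objects first.
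\end{proof}

\subsection{Layerings}

Let $P$ be a polygraph and $r\ge2$. An \emph{$r$-step} is an $r$-arrow containing exactly one occurrence of an $r$-generator. A \emph{layering} of an $r$-arrow is a possibly empty sequence of $r$-steps of which it is the $\#_{r-1}$-composite. If $y,y'$ are steps and $y\#_{r-2}y'$ is defined, this arrow has the two layerings
\[ (y\#_{r-2}sy',\ ty\#_{r-2}y')\qquad\text{and}\qquad(sy\#_{r-2}y',\ y\#_{r-2}ty'). \]
Replacing one by the other inside a longer layering is an \emph{interchange} of $y$, on the left, with $y'$, on the right. We use the standard description of free arrows \cite{Mak,For}.

\begin{prop}\label{prop:layer}
Every $r$-arrow has a layering, and any two layerings are connected by interchanges. Let $n$ be an $r$-generator, and add to the $(r-1)$-skeleton of $P$ a generator $\square$ parallel to $sn$. Substituting $n$ for $\square$ is a bijection from the $(r-1)$-arrows containing $\square$ exactly once to the steps with generator $n$.
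\end{prop}

We call the $(r-1)$-arrow corresponding to a step its \emph{context}.

\subsection{Strict $\infty$-Categories as Univalent Models}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Cell attachments are homotopy pushouts, so the restricted Yoneda functor $\rho$ lands in $\Mod$. This category is an accessible localization of presheaves on $\Pol$, and $\rho$ has a left adjoint $\Lambda$ extending $P\mapsto P^\flat$. We construct an inverse to $\Lambda$.

For any polygraph $P$, let $y(P)\in\Mod$ be the reflection of $\Hom(-,P)$. It is the filtered colimit of the $y(Q)$ over the finite sub-polygraphs $Q$. For a marking $M$, let $y(P,M)$ be obtained by pushing out along $\Db_r\to\Db_{r-1}$ at each marked arrow. By completeness, $y(P,M)$ corepresents the subfunctor of $\Map(y(P),-)$ of points that send $M$ to invertible arrows. So $y$ is a functor on cofibrant marked $\infty$-categories. It preserves coproducts, pushouts along cofibrations and transfinite composites of cofibrations.

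By \cite[\S\S3.1, 3.5]{HL}, the fibrant objects are defined by lifting against maps of two kinds. A map of the first kind adds an arrow $x$ and a marked arrow from a whiskering of $x$ by marked arrows to a given arrow. For $F\in\Mod$, the space of extensions along it is a fiber of this whiskering map in the weak category $F|_\Theta$. Whiskering by invertible arrows is an equivalence, so the fiber is contractible. A map of the second kind marks arrows whose invertibility follows from that of the arrows already marked. Thus $y$ inverts both kinds, and all relative cell complexes built from them.

These cell complexes include functorial fibrant replacements and the inclusion of one end of the cylinder of \cite[\S2.4]{HL}. Weak equivalences between bifibrant objects are homotopy equivalences, so $y$ inverts all weak equivalences. By \cite[\S\S7.5--7.7]{Cis} it induces a colimit-preserving functor $\Scal_\infty\to\Mod$.

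The composite $y\Lambda$ preserves colimits and is the identity on $\Pol$, so it is the identity. The evident map $y\to\rho$ is adjoint to a map $\Lambda y\to\mathrm{id}$. The latter is invertible on finite unmarked polygraphs and on globes with marked top arrow, hence on all cell complexes.
\end{proof}

\section{A Strict Functor with a Weak Section}\label{sec:example}

\subsection{The Construction}

Let $Z$ be the free category on the graph
\[ \alpha,\beta:p\to p,\qquad e:q\to p,\qquad f:p\to q. \]
The \emph{length} $\ell(u)$ of an arrow is its number of letters $e$ and $f$. Its \emph{degree} $\deg u\in G=\Fb^2$ records its numbers of letters $\alpha$ and $\beta$ modulo $2$.

Let $Q=(Z\times Z)/\Sigma_2$ be the strict quotient. Its objects are the unordered pairs $pp$, $qq$ and $o=pq$. Its arrows are generated by a letter acting on one member of a pair, and the relations say that letters acting on different members commute. Length and degree extend additively to $Q$.

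An arrow of $Q$ is \emph{idle} if it has source $o$ and length $0$. No relation applies to idle arrows, so they form the free monoid on $\alpha,\beta$. For an idle word $u$, let $\inv(u)\in\Fb$ count the pairs consisting of a $\beta$ and a later $\alpha$.

\begin{construction}
We define two strict $3$-categories $Y$ and $\tilde Y$ with underlying category $Q$. There are $2$-arrows $u\to v$ only when $u$ and $v$ have the same length $\ell$ and the same degree.
\begin{itemize}
\item A $2$-arrow $u\to v$ of $Y$ is a pair of functions $k,g:\{0,\dots,\ell\}\to\Fb$, extended by zero. If $u$ is idle we require $k(0)=\inv(u)+\inv(v)$. We put $|k|=\sum_ik(i)$.
\item There is a unique $3$-arrow between two parallel $2$-arrows of $Y$ if their functions $k$ and $g$ agree on $\{0,1\}$, and none otherwise.
\item A $2$-arrow of $\tilde Y$ is a $2$-arrow of $Y$ together with a function $m:G\to\Fb$, required to vanish if $u$ is idle.
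\item There is a unique $3$-arrow in $\tilde Y$ when there is one in $Y$ and the two functions $m+|k|$ are equal, and none otherwise.
\end{itemize}
Vertical composition of $2$-arrows adds the functions. In a horizontal composite whose left factor has source $u$, the functions $k',g',m'$ of the right factor are first replaced by $k'(-\,-\ell(u))$, $g'(-\,-\ell(u))$ and $m'(-+\deg u)$, and then added.
\end{construction}

A composite is idle exactly when its factors are, and $\inv(uu')-\inv(u)-\inv(u')$ depends only on the degrees. So the conditions on idle arrows are preserved by composition. The relations defining the $3$-arrows are congruences.

For $Y'=Y$ or $\tilde Y$, form the commutative monoid in $3$-categories
\[ M(Y')=1\amalg Z\amalg Y'\amalg1\amalg1\amalg\cdots. \]
It is graded by \emph{weight} $0,1,2,\dots$, and its only nontrivial product is $Z\times Z\to Q\subset Y'$. We define
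\[ A=B^2M(Y),\qquad X=B^2M(\tilde Y), \]
with the functor $X\to A$ that forgets $m$. These are strict $5$-categories whose arrows of dimension at least $4$ are invertible, so they lie in $\Scal_3$.

\begin{lemma}\label{lem:fib}
The functor $X\to A$ is a fibration. Every functor to $A$ from a polygraph of dimension at most $4$, or from an object of $\Theta$, lifts to $X$.
\end{lemma}

\begin{proof}
The functor is bijective on arrows of dimension at most $3$. Every $4$-arrow lifts by taking $m=0$. A $5$-arrow lifts with any prescribed lift of its target, since the equation on $m+|k|$ determines the source; in the idle case the $5$-arrow is an identity. It follows that the functor reflects coinductive invertibility and is an isofibration. So it is a fibration by \cite[\S\S3.3, 4.2]{HL}.

A polygraph of dimension at most $4$ lifts generator by generator. Taking $m=0$ on idle $4$-arrows and $m=|k|$ on the others defines a section of the underlying globular sets. This suffices for objects of $\Theta$, which are free on globular sets.
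\end{proof}

\subsection{The Weak Section}

Let $K=(Z\times Z)\rtimes\Sigma_2$ be obtained from $Z\times Z$ by adjoining a natural involution $\tau:(x,x')\to(x',x)$. The functor $K\to Q$ is full and surjective on objects.

\begin{lemma}\label{lem:phi}
One can assign to each arrow $\tilde u$ of $K$ a function $\phi(\tilde u):G\to\Fb$ so that
\[ \phi(\tilde u\tilde v)=\phi(\tilde u)+\phi(\tilde v)(-+\deg\tilde u), \]
and so that $\phi(\tilde u)+\phi(\tilde v)=\inv(u)+\inv(v)$ whenever $\tilde u,\tilde v$ are parallel and lie over idle arrows $u,v$ of the same degree.
\end{lemma}

\begin{proof}
Let $\gamma_\alpha,\gamma_\beta$ be the coordinates on $G$, and let a subscript indicate the factor on which a letter acts. Put
\[ \phi(\alpha_1)=\gamma_\beta,\qquad\phi(\beta_2)=\gamma_\alpha,\qquad\phi(\tau)=\gamma_\alpha\gamma_\beta, \]
and let $\phi$ vanish on the other letters. The relations $\alpha_1\beta_2=\beta_2\alpha_1$, $\alpha_1\tau=\tau\alpha_2$ and $\beta_1\tau=\tau\beta_2$ become
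\begin{gather*}
\gamma_\beta+(\gamma_\alpha+1)=\gamma_\alpha+(\gamma_\beta+1),\\
\gamma_\beta+(\gamma_\alpha+1)\gamma_\beta=\gamma_\alpha\gamma_\beta,\qquad
\gamma_\alpha(\gamma_\beta+1)=\gamma_\alpha\gamma_\beta+\gamma_\alpha,
\end{gather*}
which hold. The remaining relations are immediate.

On a word $u$ in $\alpha_1,\beta_1$, the value of $\phi$ is $\inv(u)$ plus $\gamma_\beta$ times the number of letters $\alpha$. This gives the last claim for endomorphisms of $(p,q)$. The other cases follow by composing with $\tau$.
\end{proof}

\begin{prop}\label{prop:section}
The map $NX\to NA$ has a section.
\end{prop}

\begin{proof}
Let $Y^\sharp$ be the $3$-category with underlying category $K$ whose $2$- and $3$-arrows between $\tilde u$ and $\tilde v$ are those of $Y$ between their images. Then $Y^\sharp\to Y$ is an acyclic fibration. It lifts to $\tilde Y$ by
\[ \big((k,g):\tilde u\to\tilde v\big)\ \longmapsto\ \big(k,\ g,\ \phi(\tilde u)+\phi(\tilde v)+|k|\big). \]
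By Lemma~\ref{lem:phi}, this respects composition and the third component vanishes on idle arrows. It respects $3$-arrows because $m+|k|$ depends only on $\tilde u$ and $\tilde v$.

Define $M(Y^\sharp)$ as before, using $Z\times Z\to K$. This is a permutative monoid in strict $3$-categories: the symmetry is $\tau$ on $Z\times Z$ and the identity elsewhere. The axioms involving three factors of positive weight hold because they take place in a terminal category. We obtain strict maps of permutative monoids
\[ M(Y^\sharp)\to M(\tilde Y)\to M(Y) \]
whose composite is a weak equivalence.

Permutative monoids are the algebras over the Barratt--Eccles operad of contractible groupoids, and $N$ preserves products. So $NM(\tilde Y)\to NM(Y)$ has a section as a map of $E_\infty$-algebras. Apply $B^2$ and Lemma~\ref{lem:nerve}.
\end{proof}

\section{A Linking Class}\label{sec:link}

From now on, dimensions and indices refer to $A$. The product of $M(Y)$ is both $\#_0$ and $\#_1$. Composition in $Q$ is $\#_2$, which we also write by juxtaposition. The functions $k,g,m$ are attached to $4$-arrows. An arrow of a strict $\infty$-category over $A$ inherits the weight, length and functions of its image. It is \emph{based} if it has weight $2$ and its $2$-source lies over $o$.

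\subsection{Offsets and Cochains}

Let $y$ be a based step of dimension at least $3$ in a polygraph over $A$, with generator $n$. Write $y$ by whiskering $n$ successively in the directions $0,1,2,\dots$. If $n$ has weight $2$, the whiskers in directions $0$ and $1$ have weight $0$. We then call the length $i$ of the left $\#_2$-whisker the \emph{offset} of $y$, and put
\[ I(y)=[i,\ i+\ell(n)]. \]
If $n$ has smaller weight we put $I(y)=\emptyset$. The offset does not depend on the expression, because the occurrences of $n$ at each offset are counted by a functor, with the same composition rule as $k$.

We will use two observations.
\begin{itemize}
\item[(O1)] If two consecutive steps of a based $4$-arrow can be interchanged and have non-empty intervals, then one interval ends no later than the other begins. The interchange does not alter their intervals or their functions.
\item[(O2)] An arrow of $Q$ with source $o$ has target $o$ if and only if its length is even.
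\end{itemize}

\begin{construction}
Let $P$ be a strict $\infty$-category over $A$. For $r\ge2$, let $\lambda_r(P)$ be the $\Fb$-vector space generated by symbols $[x]$ for the $r$-arrows $x$. We impose $[x]=0$ if $x$ is not based, and for each based composite we impose
\[ [x\#_jy]=\begin{cases}[x]&\text{if $j=2$ and $\ell(x)>0$,}\\ [x]+[y]&\text{otherwise.}\end{cases} \]
For based $x$ put $\partial[x]=[sx]+[tx]$, except that $\partial[x]=[sx]$ if $r=3$ and $\ell(x)>0$, and that $\partial=0$ on $\lambda_2$. This defines a chain complex $\lambda(P)$. We write $C^r(P)=\Hom(\lambda_r(P),\Fb)$.
\end{construction}

\begin{lemma}\label{lem:lambda}
If $P$ is a polygraph, the based $r$-generators form a basis of $\lambda_r(P)$. For $r\ge3$, the class of a based arrow is the sum of the generators occurring in it at offset $0$. The functor $\lambda$ is left Quillen for the canonical model structure over $A$.
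\end{lemma}

\begin{proof}
Let $V$ be a vector space. Decorate the based $r$-arrows of $A$ with elements of $V$, composed by the rule above, and decorate higher arrows only through their $r$-source and $r$-target. Linear maps $\lambda_r(P)\to V$ are the functors over $A$ from $P$ to the resulting category. This gives the first two claims, and shows that $\lambda$ preserves colimits and cofibrations.

The generating acyclic cofibrations have the form $\Db_r\to\Sigma^rG_1$, where $G_1$ is a contractible polygraph with two objects \cite[\S4.2]{HL}. Consider one over $A$. Invertible $2$-arrows of $A$ have weight $0$, and invertible $3$-arrows of weight $2$ have length $0$. Hence the relative complex is either zero or the ordinary abelianization of the pair modulo $2$. The latter is acyclic, since abelianization is left Quillen \cite{Gue}.
\end{proof}

\subsection{The Parity Lemma}

For a based $5$-arrow $y$ of a polygraph over $A$, put
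\[ a(y)=k(sy)(2)+k(ty)(2),\qquad b(y)=g(sy)(2)+g(ty)(2). \]
Both are additive for $\#_3$ and $\#_4$. A $5$-arrow of $A$ changes $k$ and $g$ only at arguments $\ge2$. So a step $y$ with offset $i$ changes them only at arguments in $I(y)$ that are at least $i+2$, and a step with empty interval does not change them. In particular:
\begin{equation}\label{eq:support}
\text{if $y$ is a step with $a(y)\ne0$ or $b(y)\ne0$, then $I(y)\supset[0,2]$.}
\end{equation}

\begin{definition}
The \emph{sign} of an interchange of based $5$-steps, with $y$ on the left and $y'$ on the right, is $a(y)b(y')\in\Fb$.
\end{definition}

The following lemma is the heart of the paper.

\begin{lemma}\label{lem:parity}
Let $P$ be a polygraph over $A$ that lifts to $X$. Along any closed chain of interchanges between layerings of a based $5$-arrow of $P$, the signs sum to zero.
\end{lemma}

\begin{proof}
Fix a lift, so that based $4$-arrows also have a function $m$. For a based $4$-step $z$ put
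\[ \mu(z)=\begin{cases}m(z)(0)&\text{if }1\in I(z),\\0&\text{otherwise,}\end{cases}\qquad\quad\nu(z)=g(z)(2). \]
By (O1) these extend additively to based $4$-arrows. If $\nu(z)\neq0$ then $2\in I(z)$. If $m(z)\ne0$, the generator of $z$ has weight $2$ and is not idle, so by (O2) the interval $I(z)$ contains an odd integer.

For a based $5$-step $y$ put $u(y)=a(y)+\mu(sy)+\mu(ty)$. We claim that
\begin{equation}\label{eq:span}
u(y)\ne0\quad\text{implies}\quad I(y)\supset[1,3].
\end{equation}
The steps of the context of $y$ contribute equally to $\mu(sy)$ and $\mu(ty)$. The remaining steps of $sy$ and $ty$ have intervals contained in $I(y)$. If $1\notin I(y)$, then $\mu$ vanishes on them and $a(y)=0$ by \eqref{eq:support}, so $u(y)=0$. If $I(y)\subset[0,2]$, the only odd integer available is $1$, so $\mu=m(-)(0)$ on them. The definition of the $5$-arrows of $X$ then gives
\[ \mu(sy)+\mu(ty)=|k(sy)|+|k(ty)|=a(y), \]
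where the last equality holds because $k$ can only change at $2$. Again $u(y)=0$. This proves \eqref{eq:span}.

Choose a layering of the context of $y$. Its step containing $\square$ has interval $I(y)$. Let $\mu^-(y)$ be the sum of $\mu$ over the steps before it, and $\nu^+(y)$ the sum of $\nu$ over the steps after it.

Suppose $b(y)\ne0$. By \eqref{eq:support} and (O1), the step containing $\square$ cannot be interchanged with a step whose interval contains $1$. So $\mu^-(y)$ is independent of the layering, by Proposition~\ref{prop:layer}. Suppose $u(y)\ne0$. By \eqref{eq:span} and (O1), that step cannot be interchanged with a step whose interval contains $2$, so $\nu^+(y)$ is independent of the layering.

We can therefore define, for a layering $\mathcal L$ of a based $5$-arrow,
\[ \Phi(\mathcal L)=\sum_{y\in\mathcal L}\big(b(y)\,\mu^-(y)+u(y)\,\nu^+(y)\big). \]
Consider an interchange of $y$ with $y'$. To the left of $y'$, the arrow $sy$ is exchanged with $ty$. To the right of $y$, the arrow $sy'$ is exchanged with $ty'$. So $\Phi$ changes by
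\[ b(y')\big(\mu(sy)+\mu(ty)\big)+u(y)\,b(y')=a(y)\,b(y'). \]
The signs are thus the increments of $\Phi$, and they sum to zero along a closed chain.
\end{proof}

\subsection{The Cocycle}

Let $\Ecal$ be the category of countable polygraphs over $A$ that admit a lift to $X$, with all functors over $A$. It contains $\Theta_{/A}$ by Lemma~\ref{lem:fib}. We compute the cohomology of a presheaf $\Dcal$ on a category with the usual complex, in which a cochain assigns an element of $\Dcal(P_0)$ to each chain $P_0\to\dots\to P_i$.

For two layerings of a based $5$-arrow of $P\in\Ecal$, let $d(\mathcal L,\mathcal L')$ be the sum of the signs along any chain connecting them. This is well defined by Lemma~\ref{lem:parity}.

For each map $h$ in $\Ecal$ and each $5$-generator $n$ of its domain, choose a layering $h_*n$ of $h(n)$. Substituting these choices into contexts defines an operation $h_*$ on all layerings. It has two properties, for layerings $\mathcal L,\mathcal L'$ of a based arrow $x$.
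\begin{enumerate}
\item We have $d(h_*\mathcal L,h_*\mathcal L')=d(\mathcal L,\mathcal L')$. Indeed, an interchange of $y$ with $y'$ becomes the chain moving each step of $h_*y$ past each step of $h_*y'$, and the sign is bilinear.
\item If $h_\circ$ comes from other choices, then $d(h_*\mathcal L,h_\circ\mathcal L)$ is the value on $[x]$ of the cochain $n\mapsto d(h_*n,h_\circ n)$. Indeed, placing an interchange in a context preserves its sign if the context has offset $0$, and makes the sign zero otherwise.
\end{enumerate}

\begin{construction}
For composable maps $h,h'$ in $\Ecal$ and a based $5$-generator $n$, put
\[ \kappa(h,h')(n)=d\big(h'_*h_*n,\ (h'h)_*n\big). \]
\end{construction}

\begin{lemma}
The cochain $\kappa$ is a $2$-cocycle on $\Ecal$ with coefficients in $C^5$.
\end{lemma}

\begin{proof}
For composable $h,h',h''$, consider the four layerings
\[ h''_*h'_*h_*n,\qquad h''_*(h'h)_*n,\qquad(h''h'h)_*n,\qquad(h''h')_*h_*n \]
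in cyclic order. The successive values of $d$ are $\kappa(h,h')(n)$ by (1), then $\kappa(h'h,h'')(n)$, then $\kappa(h,h''h')(n)$, and finally $\kappa(h',h'')([h(n)])$ by (2). They sum to zero.
\end{proof}

\subsection{An Odd Loop}

Let $w=ef:o\to pp\to o$ in $Q$. For an idle word $u$, both $uw$ and $wu$ equal $e\,u\,f$, with $u$ acting at $pp$. At $pp$ the letters $\alpha$ and $\beta$ commute, since they can act on different members. Hence
\begin{equation}\label{eq:noncancel}
w\,\alpha\beta\alpha\beta=w\,\alpha\alpha\beta\beta\qquad\text{and}\qquad\alpha\beta\alpha\beta\,w=\alpha\alpha\beta\beta\,w,
\end{equation}
although $\alpha\beta\alpha\beta\neq\alpha\alpha\beta\beta$.

\begin{construction}
Let $R$ be the polygraph with one object, no $1$-generators, $2$-generators $p,q$, and $3$-generators $\alpha,\beta,e,f$. The relations of $Q$, and so \eqref{eq:noncancel}, hold in it. Its remaining generators have dimensions $4$ and $5$:
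\begin{gather*}
\mathsf k:1_o\to\alpha\beta\alpha\beta,\qquad\mathsf k':\alpha\alpha\beta\beta\to1_o,\qquad\mathsf g:1_o\to1_o,\\
\mathsf a:(w\mathsf k)\#_3(w\mathsf k')\to1_w,\qquad\mathsf b:w\mathsf g\to1_w.
\end{gather*}
We map $R$ to $A$ by giving $\mathsf k,\mathsf k',\mathsf g$ the values $(k(0),g(0))=(1,0),(0,0),(0,1)$. This is allowed because $\inv(\alpha\beta\alpha\beta)=1$ and $\inv(\alpha\alpha\beta\beta)=0$. The images of $\mathsf a$ and $\mathsf b$ exist because they change $k$ and $g$ only at $2$.
\end{construction}

Put $y=\mathsf aw$ and $y'=\mathsf bw$. These are based steps whose targets are the identity of $ww$, with $(a,b)(y)=(1,0)$ and $(a,b)(y')=(0,1)$. Since $sy'=w(\mathsf gw)$, the interchange law gives
\[ y\#_3sy'=\mathsf a\#_2(\mathsf gw)=sy'\#_3y. \]
By the second equation of \eqref{eq:noncancel}, the arrow $S=(\mathsf kw)\#_3(\mathsf k'w)$ is defined, and $sy=wS$. So
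\[ y'\#_3sy=\mathsf b\#_2S=sy\#_3y'. \]
Therefore $c=y\#_3y'=y'\#_3y$, and the two layerings
\[ \mathcal L_1=(y\#_3sy',\ y'),\qquad\mathcal L_2=(sy\#_3y',\ y) \]
of $c$ are related by two different interchanges. The one with $y$ on the left has sign $1$, and the one with $y'$ on the left has sign $0$.

To turn this loop into a statement about $\kappa$, we need a vanishing lemma.

\begin{lemma}\label{lem:H1}
Let $P$ be a polygraph and $\Dcal$ a presheaf of abelian groups on $\Theta_{/P}$. Suppose that, for some $r$, restriction identifies each $\Dcal(\theta)$ with the product of the groups $\Dcal(\Db_r)$ over the $r$-generators of $\theta$. Then $H^1(\Theta_{/P};\Dcal)=0$.
\end{lemma}

\begin{proof}
A $\Dcal$-torsor is a presheaf of sets on $\Theta$ over the nerve of $P$. It satisfies the Segal condition because $\Dcal$ does. So it is the nerve of a strict $\infty$-category $E$ over $P$ \cite{Ber}. An arrow of $P$ with a lift of its boundary always has a compatible lift, which is unique except in dimension $r$. Thus $E\to P$ is an acyclic fibration, and it has a section.
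\end{proof}

\begin{prop}\label{prop:nonzero}
The restriction of $\kappa$ along $\Theta_{/R}\to\Ecal$ is nonzero in $H^2(\Theta_{/R};C^5)$.
\end{prop}

\begin{proof}
Call a $5$-generator of $\theta\in\Theta_{/R}$ \emph{mixed} if its image in $R$ contains both $\mathsf a$ and $\mathsf b$. The image of an unmixed generator under a map of $\Theta_{/R}$ contains only unmixed generators. So there is an exact sequence of presheaves
\[ 0\to C''\to C^5\to C'\to0, \]
where $C''$ consists of the cochains supported on mixed generators. All signs vanish inside an arrow that lacks $\mathsf a$ or $\mathsf b$, so $\kappa$ takes values in $C''$. Lemma~\ref{lem:H1} gives $H^1(\Theta_{/R};C')=0$. It therefore suffices to show that $\kappa$ is not the coboundary of a cochain $\eta$ with values in $C''$.

Consider the following objects of $\Theta_{/R}$:
\begin{itemize}
\item $D=\Db_5$, classifying $c$, with generator $n$;
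\item $V_1,V_2$, of shape $\Db_5\amalg_{\Db_4}\Db_5$, classifying $\mathcal L_1,\mathcal L_2$;
\item $H_1,H_2$, of shape $\Db_5\amalg_{\Db_3}\Db_5$, classifying $(y,y')$ and $(y',y)$.
\end{itemize}
We have four triangles $D\to V_i\to H_j$, whose composite depends only on $j$. As $C''(V_i)=0$, an equality $\kappa=d\eta$ would give
\[ \kappa(D\to V_i\to H_j)(n)=\eta(D\to V_i)(n)+\eta(D\to H_j)(n), \]
and the four values would sum to zero. But for fixed $j$, the sum over $i$ is the value of $d$ on the two layerings of the composite in $H_j$. This is $1$ for $j=1$ and $0$ for $j=2$.
\end{proof}

\section{Failure of Descent}\label{sec:descent}

Write $\mathbb H^*(\Ecal)$ for the cohomology of the double complex of cochains on $\Ecal$ with coefficients in the $C^r$. An $i$-cochain with values in $C^r$ has total degree $i+r$. Write $H^*(A)$ for the cohomology of the dual of the derived functor $\mathbf L\lambda(A)$. The maps $P\to A$ induce a comparison map $H^*(A)\to\mathbb H^*(\Ecal)$.

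\subsection{Two Computations}

\begin{lemma}\label{lem:extend}
The cocycle $\kappa$ extends to a total cocycle $\hat\kappa$ of degree $7$ whose other components have values in $C^6$ and $C^7$.
\end{lemma}

\begin{proof}
The successive obstructions lie in $H^2(\Ecal;C^6)$, $H^1(\Ecal;C^7)$ and $H^0(\Ecal;C^8)$. We show that $H^i(\Ecal;C^r)=0$ for $i\le2$ and $r\ge6$.

Since $A$ is a $5$-category, the inclusion of $(\Theta_5)_{/A}$ in $\Theta_{/A}$ has a left adjoint, given by truncation. Restriction along a functor that has a left adjoint preserves the cohomology of presheaves. As $C^r$ vanishes on $\Theta_5$, we get $H^*(\Theta_{/A};C^r)=0$.

Now use the Leray spectral sequence of $\Theta_{/A}\subset\Ecal$. The $j$-th derived right Kan extension of $C^r$ has value $H^j(\Theta_{/P};C^r)$ at $P$. For $j=0$ this is $C^r(P)$, because $\Theta$ is dense and $C^r$ is representable by the proof of Lemma~\ref{lem:lambda}. For $j=1$ it is zero by Lemma~\ref{lem:H1}. Hence $H^i(\Ecal;C^r)$ injects into $H^i(\Theta_{/A};C^r)=0$ for $i\le2$.
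\end{proof}

\begin{prop}\label{prop:notimage}
The class of $\hat\kappa$ is not in the image of $H^7(A)\to\mathbb H^7(\Ecal)$.
\end{prop}

\begin{proof}
Let $\Ecal_R$ be the category of countable polygraphs over $R$ whose map to $A$ lifts to $X$. The composite $H^7(A)\to\mathbb H^7(\Ecal_R)$ factors through $H^7(R)$, which vanishes because $R$ has no $7$-generators. So it suffices to show that $\hat\kappa$ is nonzero in $\mathbb H^7(\Ecal_R)$.

By Lemma~\ref{lem:fib}, $\Ecal_R$ contains all countable polygraphs of dimension at most $4$ over $R$. Their inclusion is left adjoint to the $4$-skeleton functor, and they have a terminal object, the $4$-skeleton of $R$. For $r\le4$ the presheaf $C^r$ factors through the $4$-skeleton. Therefore
\[ H^i(\Ecal_R;C^r)=0\qquad(i>0,\ r\le4). \]
Suppose $\hat\kappa$ is the total coboundary of $\eta$ on $\Ecal_R$. Using this vanishing, we can remove in turn the components of $\eta$ with values in $C^2$, $C^3$ and $C^4$ by adding total coboundaries. Then $\kappa$ is the coboundary of the component with values in $C^5$. Restricting to $\Theta_{/R}$ contradicts Proposition~\ref{prop:nonzero}.
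\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) is Proposition~\ref{prop:section}. Let $X_\bullet$ be the strict \v Cech nerve of $X\to A$. By Lemma~\ref{lem:fib} it is also the homotopy \v Cech nerve. It lies in $\Scal_3$, so its colimit is the same in $\Scal_\can$ and in every $\Scal_n$ with $n\ge3$.

Choose a Reedy acyclic fibration $P_\bullet\to X_\bullet$ with $P_\bullet$ Reedy cofibrant and levelwise countable. This is a simplicial object of $\Ecal$. For $P\in\Ecal$, the map
\[ \Hom_{/A}(P,P_\bullet)\to\Hom_{/A}(P,X_\bullet) \]
is a trivial Kan fibration. Its target is the \v Cech nerve of a non-empty set, so its source is contractible. By Quillen's Theorem A, $P_\bullet:\Delta^{op}\to\Ecal$ is homotopy final. With Lemma~\ref{lem:lambda} this gives
\[ \operatorname*{hocolim}_{P\in\Ecal}\lambda(P)\simeq\operatorname*{hocolim}_{\Delta^{op}}\lambda(P_\bullet)\simeq\mathbf L\lambda(|X_\bullet|) \]
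over $\mathbf L\lambda(A)$. If $|X_\bullet|\to A$ were an equivalence, then $H^*(A)\to\mathbb H^*(\Ecal)$ would be an isomorphism, contradicting Proposition~\ref{prop:notimage}. This proves (2).

Since $N$ preserves limits, $NX_\bullet\to NA$ is the \v Cech nerve of a map with a section, so it is a split simplicial object. The forgetful functor from $NL$-algebras creates the colimits of such objects \cite[\S4.7.3]{HA}. So $X_\bullet\to A$ becomes a colimit diagram of $NL$-algebras. A fully faithful functor reflects colimits, so by (2) the comparison functor is not fully faithful.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Consider $\Sigma^dX\to\Sigma^dA$. Suspension preserves \v Cech nerves and geometric realizations, and reflects equivalences. So $\Sigma^dA$ is not the colimit of the \v Cech nerve of this map. By Lemma~\ref{lem:nerve}, the map still has a section after applying $N$.

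Let $U$ be $\Sigma^dX$ or $\Sigma^dA$. The part of weight $0$ of $X$ and $A$ is terminal, so the maximal sub-$(\infty,d)$-category of $U$ is $\Db_d$. For a polygraph $P$ of dimension at most $d$, both $\Map(P^\flat,U)$ and $\Map(NP^\flat,NU)$ are therefore the set $\Hom(P,\Db_d)$. It follows that the presheaf on $\Pol_d$ defined by $U$ is the right Kan extension of its restriction to $\Theta$. The section thus extends to a section of presheaves on $\Pol_d$, and the last paragraph of the previous proof applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ara} D.~Ara, \emph{A Quillen Theorem B for strict $\infty$-categories}, J. Lond. Math. Soc. 100 (2019).
\bibitem{Ber} C.~Berger, \emph{A cellular nerve for higher categories}, Adv. Math. 169 (2002).
\bibitem{Cam} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, preprint, 2023.
\bibitem{Cha} C.~Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, arXiv:2603.22242.
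\bibitem{Cis} D.-C.~Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.
\bibitem{Dug} D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001).
\bibitem{For} S.~Forest, \emph{Computational descriptions of higher categories}, PhD thesis, Institut Polytechnique de Paris, 2021.
\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).
\bibitem{Gue} L.~Guetta, \emph{Homology of categories via polygraphic resolutions}, J. Pure Appl. Algebra 225 (2021).
\bibitem{HL} S.~Henry and F.~Loubaton, \emph{An inductive model structure for strict $\infty$-categories}, J. Pure Appl. Algebra 229 (2025).
\bibitem{LMW} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz, \emph{A folk model structure on omega-cat}, Adv. Math. 224 (2010).
\bibitem{Lou} F.~Loubaton, \emph{Theory and models of $(\infty,\omega)$-categories}, arXiv:2307.11931.
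\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem{Mak} M.~Makkai, \emph{The word problem for computads}, preprint, 2005.
\bibitem{MM} J.~Meseguer and U.~Montanari, \emph{Petri nets are monoids}, Inform. and Comput. 88 (1990).
\bibitem{Met} F.~M\'etayer, \emph{Cofibrant objects among higher-dimensional categories}, Homology Homotopy Appl. 10 (2008).
\bibitem{ORW} V.~Ozornova, M.~Rovelli and T.~Walde, \emph{Models of $n$-dimensional categories as $n\to\infty$}, arXiv:2610.38698.
\bibitem{Str1} K.~Strong, \emph{Strictification of $\infty$-groupoids is comonadic}, arXiv:2405.04780.
\bibitem{Str2} K.~Strong, \emph{An enriched approach to the strictification of $(\infty,1)$-categories}, arXiv:2510.04254.
\bibitem{Ver} D.~Verity, \emph{Complicial sets characterising the simplicial nerves of strict $\omega$-categories}, Mem. Amer. Math. Soc. 193 (2008).
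\end{thebibliography}
\end{document}
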